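\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\choice}{\mathbin{\vartriangleright}}
\newcommand{\isum}{{\textstyle\sum}}
\newcommand{\lisum}{\overleftarrow{\textstyle\sum}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\idfn}{\mathit{id}}

\begin{document}

\title{A Short Completeness Proof for\\ Regular Combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider partial functions from strings to an arbitrary monoid that
are computed by copyless cost register automata. Alur, Freilich, and
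Raghothaman proved that each such function has an expression built from
constants by choice, sum, split sum, iterated sum, chained sum, and
their left-additive versions, and that composition may replace chained
sum. Earlier proofs either eliminate states while tracking the flow of
values, or use an unambiguous form of the factorization forest theorem.
We give a short and self-contained proof by induction on the set of
transitions that a run may use. Once the $n$ registers are sorted, there
are $n$ transitions whose occurrence in order erases the history of
every register that is not merely accumulating output. Cut the run
whenever this sequence is completed. Each block then consists of $n$
stretches that each avoid some transition, and chained sums join the
blocks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Regular string transformations, like regular languages, can be defined
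in several unrelated ways. Deterministic two-way transducers compute
precisely the transformations definable in monadic second-order logic
\cite{EH01}, and so do \emph{streaming string transducers}, which read
the input once and assemble the output in registers \cite{AC10}. Letting
the registers range over any monoid gives the \emph{copyless cost
register automata} of \cite{ADDRY13}, and the functions these machines
compute are called \emph{regular}.

The counterpart of Kleene's theorem for this class is due to Alur,
Freilich, and Raghothaman \cite{AFR14}, and underlies the language DReX
\cite{ADR15}. Their expressions have unambiguous analogs of union,
concatenation, and iteration, a pointwise sum, and a \emph{chained sum},
which cuts the input into blocks $u_1,\ldots,u_k$ and returns
$f(u_1u_2)+\cdots+f(u_{k-1}u_k)$. Their main theorem says that these
combinators, with their mirror images, generate all regular functions.

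The difficulty in proving this lies in the loops, since different
iterations may move values between the registers in different ways. The
proof in \cite{AFR14} eliminates the states one at a time, and classifies
paths by the \emph{shape} of their updates. Each elimination needs an
inner induction along an order on shapes, followed by a case analysis on
the position of a constant within an update. Two later proofs start from
two-way transducers. Baudru and Reynier \cite{BR18} extend the state
elimination algorithm of Brzozowski and McCluskey to that model. Dave,
Gastin, and Krishna \cite{DGK18}, who also treat infinite words, arrange
for every iterated language to map to a single idempotent of the
transition monoid. For this they need an unambiguous version \cite{GK18}
of Simon's factorization forest theorem \cite{Sim90}. Factorization
forests are also used for the list functions of \cite{BDK18}, a related
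calculus based on composition.

In this paper we show that the iterations of a loop need not be
classified at all. Consider the runs that use only transitions from a
set $E$. Call a register \emph{stable} if it keeps its contents on every
transition in $E$, and \emph{transient} otherwise. Suppose that values
can only move from a register to one with a higher index, and for each
transient $x_i$ pick a transition $e_i\in E$ on which $x_i$ gives up its
contents. For stable $x_i$, pick any $e_i\in E$. Once a run has taken
$e_1,\ldots,e_n$ in this order, no old value remains in a transient
register, \emph{whatever transitions of $E$ were taken in between}. We
end a block at that point, and start again. This one way of cutting does
three things. Every block ends in the same state, so no states have to
be eliminated. What a block adds to a stable register depends only on it
and its predecessor, so a chained sum collects these contributions. And
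a run that is waiting for $e_i$ does not use $e_i$, so the inside of a
block is handled by induction on $E$.

The resulting proof, in section~\ref{sec:complete}, covers arbitrary
monoids and partial functions, with either chained sum or composition.
It uses no order on shapes and no semigroup theory, and it assumes only
the closure properties of regular languages.

Several ingredients come from \cite{AFR14}, and are proved again here in
the form we need. These are the renaming of registers by the finite
control, the description of updates by function expressions (their
\emph{expression vectors}), the use of chained sum to look back one
block, and its simulation by composition. Our stable registers adapt
their \emph{support} of a shape, and a similar division of registers is
used in \cite{BDK18}. Sorting registers recalls the latest appearance
record \cite{GH82}, the greedy cutting resembles arch factorization
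\cite{Heb91}, and induction by removing a letter is a familiar device
(see \cite{Wil99}). What is new, to our knowledge, is the choice of
blocks and the single induction it permits, in
lemmas~\ref{lem:flush} and~\ref{lem:main}.

\section{Combinators over Cost Functions}\label{sec:comb}

Fix a finite alphabet $\Sigma$ and a monoid $(\D,+,0)$, which need not
be commutative. A \emph{cost function} is a partial function from
$\Sigma^*$ to $\D$. A sum with an undefined summand is undefined.

A product $KL$ of languages is \emph{unambiguous} if each of its strings
has only one factorization $uv$ with $u\in K$ and $v\in L$. A
\emph{prefix code} is a set of nonempty strings, none of which is a
proper prefix of another. If $K$ is a prefix code, then every product
$KL$ is unambiguous, and every string of $K^*$ factors uniquely into
strings of $K$.

The combinators below are those of \cite{AFR14}.

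\subsection{Base functions, choice, and sums}

For a regular language $L$ and $d\in\D$, the \emph{base function} $L/d$
has domain $L$ and constant value $d$. The \emph{choice} $f\choice g$
agrees with $f$ where $f$ is defined, and with $g$ elsewhere. A choice
among no functions means $\emptyset/0$. The \emph{sum} $f+g$ sends $w$
to $f(w)+g(w)$. In particular, $f+L/0$ is the restriction of $f$ to $L$.

The \emph{split sum} $f\oplus g$ is defined on those $w$ that have
exactly one factorization $uv$ with $f(u)$ and $g(v)$ defined, and its
value is $f(u)+g(v)$. The \emph{left-split sum} has the value
$g(v)+f(u)$ instead.

\subsection{Iterated and chained sums}

The \emph{iterated sum} $\isum f$ is defined on those $w$ that have
exactly one factorization $u_1\cdots u_k$, $k\geq0$, with all $f(u_i)$
defined. Its value is $f(u_1)+\cdots+f(u_k)$. The \emph{left-iterated
sum} $\lisum f$ adds the same values in the opposite order.

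Let $L$ be regular. If $w$ has exactly one factorization
$u_1\cdots u_k$ into $k\geq2$ strings of $L$, then the \emph{chained
sum} and the \emph{left-chained sum} are
\begin{align*}
\isum(f,L)(w)&=f(u_1u_2)+\cdots+f(u_{k-1}u_k),\\
\lisum(f,L)(w)&=f(u_{k-1}u_k)+\cdots+f(u_1u_2).
\end{align*}
Both are undefined on all other strings.

\subsection{Composition}

If the values of $f$ are strings over the input alphabet of $g$, then
the \emph{composition} $g\circ f$ sends $w$ to $g(f(w))$.

\begin{prop}\label{prop:comp}
Let $L$ be a regular prefix code. Both chained sums of $f$ over $L$ can
be built from an expression for $f$ and base functions, using choice,
sum, split sum, the two iterated sums, and composition.
\end{prop}
\begin{IEEEproof}
Take a new symbol $\#$. The identity $\idfn$ on $\Sigma^*$ is the
iterated sum of the choice among the functions $\{a\}/a$, $a\in\Sigma$.
The function $c=\isum(\idfn+L/\#+\idfn)$ sends $u_1\cdots u_k$, with
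$u_i\in L$, to
\[
u_1\,\#\,u_1u_2\,\#\cdots\#\,u_{k-1}u_k\,\#\,u_k .
\]
Read over the input alphabet $\Sigma\cup\{\#\}$, the expression for $f$
is undefined on strings containing $\#$. So the markers force every
split in
\[
g=(\Sigma^*\#/0)\oplus
\bigl(\isum(f\oplus\{\#\}/0)\oplus(\Sigma^*/0)\bigr),
\]
and $\isum(f,L)=(LL^+/0)+(g\circ c)$. For $\lisum(f,L)$, replace $\isum$
by $\lisum$ in $g$.
\end{IEEEproof}

\section{Regular Functions}\label{sec:regular}

\subsection{Terms and updates}

Let $V=\{x_1,\ldots,x_n\}$ be a set of registers. A \emph{term} is an
ordered formal sum of registers and constants from $\D$. We freely add
up adjacent constants and omit zeros. This does not change the sequence
of registers in a term, and it identifies the terms that have no
registers with the constants.

An \emph{update} $s$ assigns a term $s(x)$ to each register $x$. For a
term $t$, we obtain $s(t)$ by substituting $s(x)$ for every register $x$
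in $t$. The update is \emph{copyless} if no register occurs twice in
$s(x_1+\cdots+x_n)$. A copyless update sends terms without repeated
registers to terms without repeated registers, so copyless updates are
closed under composition.

\subsection{Copyless cost register automata}

\begin{defn}[\cite{ADDRY13}]
A \emph{copyless cost register automaton} (CCRA) $M$ consists of a
deterministic finite automaton $(Q,\Sigma,\delta,q_0,F)$, a finite set
$V$ of registers, a copyless update $\mu_e$ for each \emph{transition}
$e\in T=Q\times\Sigma$, and an output term $\nu(q)$ without repeated
registers for each $q\in F$.
\end{defn}

The registers start at $0$. On the transition $e=(p,a)$, the machine
moves to the \emph{target} $\delta(p,a)$ and performs the assignments
$x:=\mu_e(x)$ simultaneously. By adding an unused register if necessary,
we assume $n\geq1$.

We regard $T$ as an alphabet, and extend $\mu$ to all words of $T^*$ by
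taking $\mu_\epsilon$ to be the identity and
\[
\mu_{\pi\pi'}(x)=\mu_\pi(\mu_{\pi'}(x)).
\]
Thus $\mu_\pi(x)$ gives the value of $x$ after $\pi$ in terms of the
values before $\pi$. Let $\run(p,w)\in T^*$ list the transitions taken
on input $w$ from state $p$, and abbreviate $\mu_{\run(p,w)}$ to
$\mu_{p,w}$.

The output $\sem M(w)$ is defined when $q=\delta(q_0,w)$ is in $F$. It
is obtained from $\mu_{q_0,w}(\nu(q))$ by setting all registers to $0$.
The functions $\sem M$ are the \emph{regular} cost functions.

\begin{example}\label{ex:shuffle}
Here is a one-state variant of the \emph{shuffle} machine of
\cite{AFR14}. The monoid is $\{a,b\}^*$ under concatenation, the output
is $x_3$, and the updates are
\begin{align*}
a:\quad(x_1,x_2,x_3)&:=(x_1b,\ x_2,\ x_3a),\\
b:\quad(x_1,x_2,x_3)&:=(\epsilon,\ x_1,\ x_3x_2).
\end{align*}
On the input $a^{m_1}b\cdots a^{m_k}b$, it produces
\[
a^{m_1}\,a^{m_2}b^{m_1}\,a^{m_3}b^{m_2}\cdots a^{m_k}b^{m_{k-1}}.
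\]
\end{example}

\section{Completeness over Arbitrary Monoids}\label{sec:complete}

We now prove the completeness theorem of \cite{AFR14}.

\begin{thm}\label{thm:main}
Over any finite alphabet and any monoid, every regular cost function can
be built from base functions using choice, sum, and split sum, together
with either of the following:
\begin{enumerate}
\item chained and left-chained sums over regular prefix codes;
\item iterated sum, left-iterated sum, and composition.
\end{enumerate}
\end{thm}

The statement in \cite{AFR14} also allows left-split sums, and iterated
sums alongside chained sums. That these are redundant was noted in
\cite{DGK18}. The second alternative follows from the first by applying
proposition~\ref{prop:comp} to each chained sum, innermost first. We
therefore call a cost function \emph{expressible} if it can be built as
in the first alternative.

\subsection{Plan of the proof}

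We first sort the registers, so that values move in one direction only.
We then call a set of transition sequences \emph{good} if function
expressions describe its updates, and check that disjoint unions and
unambiguous products preserve this property. Next we find blocks whose
iteration also preserves it. Finally, we cut runs into such blocks to
show, by induction on $E\subseteq T$, that $E^*$ is good.

\subsection{Sorting the registers}

A CCRA is \emph{sorted} if, for every transition $e$, the register $x_j$
occurs in $\mu_e(x_i)$ only when $j\leq i$. The machine of
example~\ref{ex:shuffle} is sorted.

\begin{lem}\label{lem:sort}
Every CCRA is equivalent to a sorted one.
\end{lem}
\begin{IEEEproof}
The new states are the pairs $(q,\rho)$, where $\rho$ is a permutation
of $V$. The invariant is that $\rho(y)$ holds the value that $y$ has in
the original machine. The initial state is $q_0$ with the identity
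permutation, and $(q,\rho)$ is final when $q\in F$, with output
$\rho(\nu(q))$.

On reading $a$ in $(q,\rho)$, we have to store the $n$ terms
$t_y=\rho(\mu_{(q,a)}(y))$, $y\in V$. Let $m(y)$ be the largest index of
a register in $t_y$, or $0$ if there is none. List $V$ as
$y_1,\ldots,y_n$ in nondecreasing order of $m$. Assign $x_i:=t_{y_i}$,
and move to $(\delta(q,a),\rho')$, where $\rho'(y_i)=x_i$. This update
is copyless and maintains the invariant. No two of the terms share a
register, so if $m(y_i)>0$ then
\[
m(y_i)<m(y_{i+1})<\cdots<m(y_n)\leq n .
\]
Hence $m(y_i)\leq i$ for all $i$.
\end{IEEEproof}

From here on, $M$ is a fixed sorted CCRA.

\subsection{Operations on templates}

\begin{defn}
A \emph{template} over a nonempty regular language $L$ is an ordered
formal sum of registers and of expressible cost functions that are
defined throughout $L$. It describes a function from $L$ to terms: on
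input $w$, replace each cost function $f$ by $f(w)$.

A function from a language to terms is \emph{definable} if its domain
can be partitioned into finitely many nonempty regular \emph{pieces}, on
each of which a template describes it. A family of updates
$(s_u)_{u\in K}$ is definable if $u\mapsto s_u(x)$ is definable for
every register $x$.
\end{defn}

For instance, a fixed term is definable on any regular language: write
$\Sigma^*/d$ for each of its constants $d$.

\begin{lem}\label{lem:templates}
Definable functions have these properties.
\begin{enumerate}
\item A finite union of definable functions with disjoint domains is
definable.
\item A definable function whose values all lie in $\D$ is expressible.
\item Let $(s_u)_{u\in K}$ be definable, let $t$ be definable with
domain $L$, and let $KL$ be unambiguous. Then $uv\mapsto s_u(t(v))$,
for $u\in K$ and $v\in L$, is definable on $KL$.
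\end{enumerate}
\end{lem}
\begin{IEEEproof}
For (1), collect the pieces. In (2), the template on a piece $L'$ has no
registers, so it has the form $f_1+\cdots+f_m$. Take the choice, over
all pieces, of the functions $L'/0+f_1+\cdots+f_m$.

For (3), intersect pieces so that the functions $u\mapsto s_u(x)$ all
use the same partition of $K$. Since $KL$ is unambiguous, the products
$K'L'$ of a piece of $K$ and a piece of $L$ partition $KL$. Fix such a
product, and take the template of $t$ on $L'$. Replace each cost
function $g$ in it by
\[
(K'/0)\oplus(g+L'/0),
\]
which sends $uv$ to $g(v)$. Replace each register $x$ in it by the
template of $u\mapsto s_u(x)$ on $K'$, with every cost function $f$ of
that template changed to
\[
(f+K'/0)\oplus(L'/0),
\]
which sends $uv$ to $f(u)$. The result describes $s_u(t(v))$ on $K'L'$.
\end{IEEEproof}

\begin{defn}
For $X\subseteq T^*$ and $p,q\in Q$, let
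\[
X_{p,q}=\{w\in\Sigma^*\mid \run(p,w)\in X,\ \delta(p,w)=q\}.
\]
The set $X$ is \emph{good} if the family $(\mu_{p,w})_{w\in X_{p,q}}$ is
definable for all $p$ and $q$.
\end{defn}

\begin{lem}\label{lem:good}
The sets $\{\epsilon\}$ and $\{e\}$, for $e\in T$, are good. Finite
disjoint unions and unambiguous products of good sets are good.
\end{lem}
\begin{IEEEproof}
If $X$ is a singleton, then $X_{p,q}$ has at most one string, so fixed
terms suffice. Unions are covered by lemma~\ref{lem:templates}(1).

Let $XY$ be unambiguous. The factorizations of a string correspond to
those of its run, so $(XY)_{p,q}$ is the disjoint union, over $r\in Q$,
of the unambiguous products $X_{p,r}Y_{r,q}$. On each of them
$\mu_{p,uv}(x)=\mu_{p,u}(\mu_{r,v}(x))$, and parts (3) and (1) of
lemma~\ref{lem:templates} apply.
\end{IEEEproof}

\subsection{Stable and transient registers}\label{sub:flush}

Fix a nonempty set $E\subseteq T$. A register $x$ is \emph{stable} if it
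occurs in $\mu_e(x)$ for every $e\in E$, and \emph{transient} otherwise.
Let $\pi\in E^*$. A stable $x$ then occurs in $\mu_\pi(x)$, and since
$\mu_\pi$ is copyless, it occurs nowhere else in $\mu_\pi$. Therefore:
\begin{itemize}
\item[$(\ast)$] Apart from one occurrence of each stable $x$ in
$\mu_\pi(x)$, the terms of $\mu_\pi$ contain only transient registers.
\end{itemize}

Choose $e_1,\ldots,e_n\in E$, not necessarily distinct, as follows. If
$x_i$ is transient, let $e_i$ be such that $x_i$ does not occur in
$\mu_{e_i}(x_i)$. If $x_i$ is stable, let $e_i$ be arbitrary. We say
that a word \emph{contains} another if it has it as a subsequence, not
necessarily a contiguous one.

\begin{lem}\label{lem:flush}
If $x_i$ is transient and $\pi\in E^*$ contains $e_1\cdots e_i$, then
$\mu_\pi(x_i)\in\D$.
\end{lem}
\begin{IEEEproof}
We use induction on the length of $\pi$, for all $i$ at once. The word
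$\pi$ is nonempty, so write $\pi=\pi'e$. Since
$\mu_\pi(x_i)=\mu_{\pi'}(\mu_e(x_i))$, we need $\mu_{\pi'}(x_j)\in\D$
for each $x_j$ occurring in $\mu_e(x_i)$. Such an $x_j$ is transient by
$(\ast)$, and $j\leq i$ because $M$ is sorted. By the induction
hypothesis, it is enough that $\pi'$ contains $e_1\cdots e_j$. This is
clear if $j<i$. If $j=i$, it holds because $e\neq e_i$, by the choice of
$e_i$.
\end{IEEEproof}

\begin{example}
In example~\ref{ex:shuffle}, identify transitions with letters and let
$E=\{a,b\}$. Only $x_3$ is stable, and we may take $e_1=e_2=e_3=b$. The
block $a^iba^jba^kb$ performs
\[
x_1:=\epsilon,\quad x_2:=b^k,\quad
x_3:=x_3\,a^ix_2\,a^jx_1\,b^ia^kb^j .
\]
The string appended to $x_3$ involves the old values of $x_1$ and $x_2$.
If another such block came just before, that block alone determines
these values.
\end{example}

\subsection{Iterating blocks}

We keep the set $E$ and the transitions $e_1,\ldots,e_n$.

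\begin{lem}\label{lem:star}
Let $B\subseteq E^*$ be a good prefix code, each word of which contains
$e_1\cdots e_n$ and ends with $e_n$. Then $B^*$ is good.
\end{lem}
\begin{IEEEproof}
Let $r$ be the target of $e_n$, and put $L=B_{r,r}$ and
$s_w=\mu_{r,w}$. Then $L$ is a regular prefix code, $(s_u)_{u\in L}$ is
definable, and $s_{ww'}(x)=s_w(s_{w'}(x))$ for $w,w'\in L^*$.

Every block from $B$ ends in the state $r$. So $(B^+)_{p,q}$ is empty
for $q\neq r$, and $(B^+)_{p,r}$ is the unambiguous product
$B_{p,r}L^*$. By lemmas~\ref{lem:templates}(3) and~\ref{lem:good}, it is
enough to show that $w\mapsto s_w(x)$ is definable on $L^*$ for each
$x$. We know this on $\{\epsilon\}$ and on $L$. There remain the strings
$w=u_1\cdots u_k$ with $u_i\in L$ and $k\geq2$.

\emph{Suppose $x$ is transient.} By lemma~\ref{lem:flush},
$s_{u_k}(x)\in\D$, and so $s_w(x)=s_{u_k}(x)$. This is definable by
lemma~\ref{lem:templates}(3) for the product $L^+\cdot L$, with the
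identity update on $L^+$ and $t(v)=s_v(x)$.

\emph{Suppose $x$ is stable.} By $(\ast)$, each template of
$v\mapsto s_v(x)$ on $L$ has exactly one occurrence of $x$. Cutting the
templates there gives
\[
s_v(x)=\alpha(v)+x+\beta(v),
\]
where $\alpha$ and $\beta$ are definable on $L$ and involve only
transient registers. For $u,v\in L$, put
\[
f(uv)=s_u(\alpha(v)),\qquad g(uv)=s_u(\beta(v)).
\]
These values lie in $\D$ by lemma~\ref{lem:flush}. Hence $f$ and $g$ are
expressible, with domain $LL$, by parts (3) and (2) of
lemma~\ref{lem:templates}. Substitution leaves constants unchanged, so
for every $z\in L^*$,
\[
s_{zuv}(x)=f(uv)+s_{zu}(x)+g(uv).
\]
Applying this identity $k-1$ times yields
\[
s_w(x)=\lisum(f,L)(w)+s_{u_1}(x)+\isum(g,L)(w).
\]
The middle summand is definable by lemma~\ref{lem:templates}(3) for the
product $L\cdot L^+$, with $t$ the fixed term $x$. Adding the two
chained sums at the two ends of each of its templates gives templates
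for $s_w(x)$.
\end{IEEEproof}

\subsection{Decomposing runs}

\begin{lem}\label{lem:main}
For every $E\subseteq T$, the set $E^*$ is good.
\end{lem}
\begin{IEEEproof}
We use induction on $|E|$. If $E$ is empty, then $E^*=\{\epsilon\}$.
Otherwise choose $e_1,\ldots,e_n$ as in section~\ref{sub:flush}. Let
$P_0=\{\epsilon\}$, and for $1\leq i\leq n$ let
\[
R_i=P_{i-1}\,(E\setminus\{e_i\})^*,\qquad P_i=R_i\,\{e_i\}.
\]
These sets describe a left-to-right scan that waits for $e_1$, then for
$e_2$, and so on. Precisely, $R_i$ consists of the words of $E^*$ that
contain $e_1\cdots e_{i-1}$ but not $e_1\cdots e_i$, and $P_i$ consists
of those that contain $e_1\cdots e_i$ while no proper prefix does. So
$P_1,\ldots,P_n$ are prefix codes, the displayed products are
unambiguous, and the $R_i$ are disjoint.

Each $(E\setminus\{e_i\})^*$ is good by the induction hypothesis. By
lemma~\ref{lem:good}, so are
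\[
B=P_n\qquad\text{and}\qquad R=R_1\cup\cdots\cup R_n ,
\]
and by lemma~\ref{lem:star}, so is $B^*$.

The words of $R$ are exactly the words of $E^*$ with no prefix in $B$.
Given a word of $E^*$, remove prefixes in $B$ for as long as possible.
This factors it in $B^*R$, and since $B$ is a prefix code, there is no
other such factorization. Thus $E^*$ is the unambiguous product $B^*R$,
which is good by lemma~\ref{lem:good}.
\end{IEEEproof}

\subsection{Computing the output}

By lemma~\ref{lem:main}, $T^*$ is good. For $q\in F$, let
$W_q=(T^*)_{q_0,q}$ be the set of inputs leading from $q_0$ to $q$. By
lemma~\ref{lem:templates}(3) for the product $W_q\cdot\{\epsilon\}$, the
function $w\mapsto\mu_{q_0,w}(\nu(q))$ is definable on $W_q$. Deleting
the registers from its templates gives templates for $\sem M$ on $W_q$.
The domain of $\sem M$ is the disjoint union of the sets $W_q$, so
$\sem M$ is expressible by parts (1) and (2) of
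lemma~\ref{lem:templates}. This proves theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We have derived the completeness of the regular combinators from one
decomposition, $E^*=B^*R$, whose blocks are built from smaller sets of
transitions, end in a common state, and overwrite all transient
registers. The construction is effective. Each step of the induction
adds at most one level of chained sums, so for a machine with $n\geq1$
registers and state set $Q$ before sorting, they are nested to depth at
most $n!\,|Q|\,|\Sigma|$. We have made no attempt to keep the
expressions small, and leave open how much a careful choice of the
transitions $e_i$ can save. It would also be interesting to know whether
the same decomposition simplifies the known results for infinite words
\cite{DGK18} and for aperiodic transformations \cite{DGK21}. The latter
would need a further idea, since iteration is there restricted to codes
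of bounded synchronization delay, and our blocks need not form such a
code.

\end{document}
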